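# Gaussian measures under the third-order cubic NLS: negative regularity, white noise, and resonant singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transport of the Gaussian measure $\mu_\alpha$ with covariance $(1-\partial_x^2)^{-\alpha}$ by the cubic NLS with dispersion relation $n^3-\beta n^2$ on the circle. Quasi-invariance was known for $\alpha>1/2$. For $2\beta/3\notin\mathbb Z$ and the renormalized equation, we prove almost sure global existence and quasi-invariance for all $\alpha>1/10$. We also prove global existence and invariance for white noise ($\alpha=0$), and quasi-invariance throughout the lifespan for every $\alpha\ge0$. For $2\beta/3\in\mathbb Z$ and $\alpha>1/2$, we prove that the transported measure is singular at every nonzero time.

## 1. Introduction

Consider
$$
i\partial_tu=(i\partial_x^3+\beta\partial_x^2)u+|u|^2u,\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z. \tag{1.1}
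$$
Write $u=\sum u_ne^{inx}$, $\omega(n)=n^3-\beta n^2$ and $\kappa=2\beta/3$. The equation is globally well posed in $L^2$ [MT1]. Multiplication by $\exp(2it\sum|u_n|^2)$ turns it into the renormalized equation
$$
i\dot u_n=\omega(n)u_n-|u_n|^2u_n+\sum_{\substack{n_1-n_2+n_3=n\\ n_1,n_3\ne n}}u_{n_1}\bar u_{n_2}u_{n_3}. \tag{1.2}
$$
Below $L^2$, equation (1.1) is ill posed (see [OTT]), and one works with (1.2).

Let $\mu_\alpha$ be the law on $\mathbb C^{\mathbb Z}$ of $(\langle n\rangle^{-\alpha}g_n)_n$. Here $\langle n\rangle=(1+n^2)^{1/2}$, and the $g_n$ are independent standard complex Gaussians with $\mathbb E|g_n|^2=1$. Put $\|\phi\|_{\ell^p_s}=\|\langle n\rangle^s\phi_n\|_{\ell^p}$. The measure $\mu_\alpha$ is carried by $\ell^\infty_s$ for $s<\alpha$, and by $H^s(\mathbb T)=\ell^2_s$ exactly when $s<\alpha-\frac12$.

### Previous results

For $\kappa\notin\mathbb Z$, Oh, Tsutsumi and Tzvetkov [OTT] proved that $\mu_\alpha$ is quasi-invariant under (1.1) when $\alpha>3/4$. They left the resonant case $\kappa\in\mathbb Z$ open. Debussche and Tsutsumi [DT] reached $\alpha>1/2$, which to our knowledge is the best result for this equation.

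For $\kappa\notin\mathbb Z$, equation (1.2) is locally well posed in $H^s$ for $s>-1/6$ [MT2], and globally for $s\ge-1/6$ [BLLZ, Remark 1.9]. This gives a flow on the support of $\mu_\alpha$ only for $\alpha>1/3$.

For other dispersion relations there are results below $L^2$.

- Oh and Seong [OS] proved quasi-invariance for $\alpha>3/10$ with fourth-order dispersion.
- Forlano and Tolomeo [FT] treated fractional dispersion. For the symbol $|n|^3$ their range is $\alpha>(\sqrt7-2)/2\approx0.323$. Their method uses the renormalized mass, which exists only for $\alpha>1/4$.
- White noise is invariant for fourth-order dispersion [OTW] and for orders above five [BLLZ]. The preprint [WN] announces solutions with white noise data for the integrable second-order equation.

### New results

**Theorem 1 (the flow).** Let $\kappa\notin\mathbb Z$. There is an absolute constant $\gamma>0$ such that, for every $\phi\in\ell^\infty_{-\gamma}$, equation (1.2) has a unique maximal solution $u(t)=\Phi_t\phi$ in the class defined in Section 3. It exists on an open interval $I(\phi)\ni0$, and each $u_n$ is the locally uniform limit of its Galerkin approximations.

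If $\phi\in\ell^\infty_s$ with $s\ge-\gamma$, then $u$ is locally bounded in $\ell^\infty_s$ on $I(\phi)$. If $s>1/10$, then $I(\phi)=\mathbb R$.

Let $\mathcal D_t=\{\phi:t\in I(\phi)\}$, so that $\Phi_t:\mathcal D_t\to\mathcal D_{-t}$ is a bijection. For $\alpha>0$ put
$$
\mathcal E_t(\phi)=\sum_n\langle n\rangle^{2\alpha}\big(|(\Phi_t\phi)_n|^2-|\phi_n|^2\big),
$$
and put $\mathcal E_t=0$ for $\alpha=0$.

**Theorem 2 (quasi-invariance).** Let $\kappa\notin\mathbb Z$, $\alpha\ge0$ and $t\in\mathbb R$. For $\alpha>0$ the series $\mathcal E_t$ converges absolutely $\mu_\alpha$-a.e. on $\mathcal D_t$. For all $\alpha\geq 0$,
$$
(\Phi_t)_*(\mathbf 1_{\mathcal D_t}\mu_\alpha)=\mathbf 1_{\mathcal D_{-t}}\,e^{-\mathcal E_{-t}}\mu_\alpha. \tag{1.3}
$$
Moreover:

1. If $\alpha>1/10$, the flow is almost surely global and $\mu_\alpha$ is quasi-invariant.
2. If $\alpha=0$, the flow is almost surely global and the white noise $\mu_0$ is invariant.

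For $0<\alpha\le1/10$ we prove (1.3), but we do not prove that solutions are global.

**Theorem 3 (singularity).** Let $\kappa\in\mathbb Z$ and $\alpha>1/2$. For every $t\neq0$, the image of $\mu_\alpha$ under the time-$t$ flow of (1.1) is singular with respect to $\mu_\alpha$.

For $\alpha>1/2$, the phase factor relating (1.1) and (1.2) depends only on the moduli $|u_n|$, so it preserves $\mu_\alpha$. We therefore obtain a complete classification for the original equation:

> For every $\alpha>1/2$, the measure $\mu_\alpha$ is quasi-invariant under (1.1) if and only if $2\beta/3\notin\mathbb Z$.

Hypothesis (NR) in [DT] reads $2\beta/3\notin\mathbb Z\setminus\{0\}$, and so admits $\beta=0$. Theorem 3 shows that this value must be excluded.

### Methods and credit

We use Bourgain's Fourier restriction method [B1] and his invariant measure argument [B2]. The gauge in Section 3 comes from [NTT] and is also discussed in [OTT]. Sharp time cutoffs are handled as in [MV]. Section 5 is an almost conservation argument in the spirit of [CKSTT, OW], applied to frequency windows of equal length. Passing to the limit in an explicit density follows [DT]. Detecting singularity through an almost sure asymptotic property is an idea used in [OST, CT].

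The new ingredients are:

- elementary lattice counts valid for every real $\beta$;
- an absolutely summable bound on the changes of the $|u_n|^2$, which removes the need for exponential moments or a mass cutoff;
- the flux estimate for frequency windows;
- the limiting high-frequency dynamics in the resonant case.

**Notation.** From now on $H^b=H^b(\mathbb R)$ refers to the time variable. For a sequence norm $X$, put $\|v\|_{XH^b}=\|(\|v_n\|_{H^b})_n\|_X$, and similarly for $XL^2$. Constants may depend on $\beta$ and on fixed exponents.

Fix a smooth $\chi$ with $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$. Let $Q_{\le M}$ be the time Fourier multiplier $\chi(2\eta/M)$, and let $Q_{>M}=1-Q_{\le M}$. We use that $H^b$ is an algebra for $b>1/2$, and the standard estimate [GTV, Lemma 2.1]
$$
\Big\|\chi(t/\tau)\int_0^tF\Big\|_{H^b}\lesssim\tau^{b'-b}\|F\|_{H^{b'-1}},\qquad \tfrac12<b\le b'<1,\quad 0<\tau\le1. \tag{1.4}
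$$

## 2. Counting and multilinear estimates

In this section $\beta$ is arbitrary. For $\mathbf n=(n_0,n_1,n_2,n_3)\in\mathbb Z^4$ with $n_0+n_2=n_1+n_3$, put $y_j=(-1)^j(n_j-\kappa/2)$. Then $\sum y_j=0$, and for each $i$,
$$
\Omega(\mathbf n):=\sum_j(-1)^j\omega(n_j)=\sum_jy_j^3=3\prod_{j\ne i}(y_i+y_j),\qquad\sum_{j\ne i}(y_i+y_j)=2y_i .
$$
Up to sign and order, the three factors do not depend on $i$. For $i=0$ they are
$$
\xi_1=n_0-n_1,\qquad\xi_2=n_0+n_2-\kappa,\qquad\xi_3=n_0-n_3,
$$
and they determine $\mathbf n$. Let $\Gamma=\{\mathbf n:\Omega\ne0\}$. On $\Gamma$ we have $|\xi_j|\gtrsim1$.

The *size* of $\xi$ is the least number in $\{1,2,4,\dots\}$ that is at least $|\xi|$. A *block* $S\subset\Gamma$ is obtained by fixing the sizes of $\xi_1,\xi_2,\xi_3$. We always denote these sizes, in increasing order, by $A\le B\le C$, and we put $L=ABC\in[C,C^3]$. There are $O(\log^2(2C))$ blocks with a given $C$. The identities above give the following on $S$.

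* $|\Omega|>5c_0L$ for a fixed $c_0\in(0,1)$, and $C\sim B+|n_i|$ for each $i$. At least two of the $\langle n_i\rangle$ are comparable to $C$.
* The four indices form two pairs of *partners* $\{i,j\}$, with $|y_i+y_j|\le A$. Given $n_i$, the partner frequency lies in an interval of length $2A$, and the other two lie in intervals of length $O(B)$. There are $O(AB)$ elements of $S$ with a given $n_i$.

Call a pair $(\mathbf n,\mathbf n')$ *close* if $|\Omega(\mathbf n)-\Omega(\mathbf n')|\le1$.

**Lemma 2.1.**

(a) Fix $n_i$, and confine another frequency $n_j$ to an interval of length $U\ge1$. For $l\in\mathbb R$ and $W\ge1$, there are $O(U+W^{2/3})$ such $\mathbf n\in\Gamma$ with $|\Omega-l|\le W$.

(b) For every $\varepsilon>0$, the set $S\times S$ contains $O_\varepsilon(L^{1+\varepsilon})$ close pairs.

(c) For each $n$, it contains $O(LC^{-1/9})$ close pairs with $n_0=n_0'=n$.

*Proof.* (a) Put $x=y_i+y_j$ and $h=2y_i$, and let $y$ be half the difference of the two remaining $y$'s. Then $\Omega=3x\big((h-x)^2/4-y^2\big)$. The condition becomes
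$$
|3xy^2-p(x)|\le W,\qquad p(x)=\tfrac34x(h-x)^2-l .
$$
For fixed $x$, the variable $y$ runs over a translate of $\mathbb Z$. The number of solutions $y$ is therefore
$$
\lesssim1+W|x|^{-1/2}(|p(x)|+W)^{-1/2}.
$$
The first term sums to $O(U)$. The second sums to $O(W^{2/3})$ over $1\lesssim|x|\le W^{1/3}$. The set $\{|p|\le2^kW\}$ lies within distance $O((2^kW)^{1/3})$ of the roots of $p$. Hence the remaining $x$ contribute
$$
\lesssim W^{5/6}\sum_{k\ge0}(2^kW)^{1/3-1/2}\lesssim W^{2/3}.
$$

(b) Put $a=\xi_1\xi_3$, $a'=\xi_1'\xi_3'$ and $k=\xi_2'-\xi_2$. These are integers, and $aa'\ne0$. Closeness implies $|(a-a')\xi_2-a'k|\le1$.

Suppose $k\neq0$. Choose $(a-a',\xi_2)$, in $O(L)$ ways. The nonzero integer $a'k=O(L)$ then has $O(1)$ possible values, so the divisor bound leaves $O(L^\varepsilon)$ choices of $(a',k)$. If $k=0$, then $|a-a'|\lesssim1$, and there are $O(L)$ choices of $(a,a',\xi_2)$. In both cases the divisor bound recovers $\xi_1,\xi_3,\xi_1',\xi_3'$ up to $O(L^\varepsilon)$ choices.

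(c) By (a), the count is $O(AB\cdot A)=O(LA/C)$. This suffices if $A\le C^{8/9}$. Otherwise $L\ge C^{25/9}$, and it suffices to prove the bound $O(C^{8/3})$.

With $(x,y)=(\xi_1,\xi_3)$ we have $\Omega=3xy(h-x-y)$, where $h$ is fixed and $|h|\le3C$. Cover $\mathbb Z^2\cap[-C,C]^2$ by disjoint lattice squares $\Box$ with $\lceil C^{1/2}\rceil$ points on a side. For $l\in\mathbb Z$, let $r(l,\Box)$ count the points of $\Box$ with $\Omega\in[l,l+1)$.

If $r(l,\Box)\ne0$, every point of $\Box$ satisfies $|\Omega-l|\lesssim C^{5/2}$. By (a) there are $O(C^{5/3})$ such points, including the $O(C)$ points with $\Omega=0$. Thus $r(l,\Box)\neq0$ for only $O(C^{2/3})$ squares. The number of close pairs is consequently
$$
\lesssim\sum_l\Big(\sum_\Box r(l,\Box)\Big)^2\lesssim C^{2/3}\sum_{l,\Box}r(l,\Box)^2 .
$$
The last sum is at most the number of close pairs whose difference $(d_1,d_2)$ satisfies $|d_1|,|d_2|\le C^{1/2}$. The zero difference contributes $O(C^2)$.

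For each of the $O(C)$ other differences, $\Omega(x+d_1,y+d_2)-\Omega(x,y)$ is a quadratic polynomial. Its $x^2$ coefficient is $-3d_2$ and its $y^2$ coefficient is $-3d_1$. If $d_2\neq0$, each $y$ allows $O(1)$ values of $x$, and symmetrically if $d_1\ne0$. So each difference contributes $O(C)$, and the sum is $O(C^2)$. ∎

Let $0<\delta\le1$. We take $\delta=1$ except in Section 5. For $E\subset S$ define
$$
\mathcal N_E(v^1,v^2,v^3)_n=\sum_{\mathbf n\in E,\ n_0=n}e^{it\delta\Omega}v^1_{n_1}\bar v^2_{n_2}v^3_{n_3},
$$
$$
\Lambda_E^J(v^0,\dots,v^3)=\sum_{\mathbf n\in E}\Big|\int_Je^{it\delta\Omega}\bar v^0_{n_0}v^1_{n_1}\bar v^2_{n_2}v^3_{n_3}\,dt\Big|,\qquad\Lambda_E=\Lambda_E^{\mathbb R}.
$$
Bounds on $\Lambda_E$ give bounds on $\mathcal N_E$ by duality.

Given an index $i$ and nonnegative sequences $x^0,\dots,x^3$, put $X(\mathbf n)=\prod_{j\ne i}x^j_{n_j}$ and
$$
E(m,l)=\{\mathbf n\in E:n_i=m,\ \delta\Omega\in[l,l+1)\},\qquad
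G^i_E=\sum_mx^i_m\Big[\sum_{l\in\mathbb Z}\Big(\sum_{E(m,l)}X\Big)^2\Big]^{1/2}.
$$
This is subadditive in $E$, and $G_E^i\le\sum_E\prod_jx^j_{n_j}$. Cauchy–Schwarz gives
$$
G^i_E\le D^{1/2}\,\|x^i\|_{\ell^2(n_i(E))}\|X\|_{\ell^2(E)},\qquad D=\max_{m,l}\#E(m,l), \tag{2.1}
$$
$$
G^i_E\le P^{1/2}\,\|x^i\|_{\ell^2(n_i(E))}\sup_EX,\qquad P=\sum_{m,l}(\#E(m,l))^2 . \tag{2.2}
$$
Here $n_i(E)$ is the set of values of $n_i$ on $E$. By Lemma 2.1(a), we always have $D\lesssim A+\delta^{-2/3}$.

Write $Q^S=Q_{>c_0\delta L}$.

**Lemma 2.2.** Let $b_0>1/2$.

(a) For each $i$, we have $\Lambda_E\lesssim G^i_E$ with $x^i_n=\|v^i_n\|_{L^2}$ and $x^j_n=\|v^j_n\|_{H^{b_0}}$ for $j\ne i$.

Let $\widetilde G^i_E$ denote the same quantity with $x^i_n=\|Q^Sv^i_n\|_{L^2}$.

(b) If $v^0$ has time frequencies in $|\eta|\le c_0\delta L$, then $\Lambda_E\lesssim\sum_{i=1}^3\widetilde G_E^i$.

(c) For arbitrary $v^0$ and any interval $J$,
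$$
\Lambda^J_E\lesssim\sum_{i=0}^3\widetilde G^i_E+(\delta L)^{-1}\sum_E\prod_j\|v^j_{n_j}\|_{H^{b_0}}.
$$
The last term is absent if $J=\mathbb R$.

(d) Let $X_0,\dots,X_3$ be monotone sequence norms. Suppose that $G_E^0\le\Theta_0\prod_j\|x^j\|_{X_j}$, and $G_E^i\le\Theta\prod_j\|x^j\|_{X_j}$ for $i\ge1$. Put $L_*=\max(1,\delta L)$. For $b_0\le b\le b'<1$ and $1\le M\le L_*$,
$$
\Lambda_E\lesssim\big(\Theta_0M^{b'-1}+\Theta M^{b_0+b'-1}L_*^{-b}\big)\|v^0\|_{X_0H^{1-b'}}\prod_{j=1}^3\|v^j\|_{X_jH^b}.
$$

*Proof.* (a) Since $\sum_l\langle\eta-l\rangle^{-2b_0}\lesssim1$, Plancherel and Cauchy–Schwarz give
$$
\Big\|\sum_{l\in\mathbb Z}e^{ilt}h_l\Big\|_{L^2}^2\lesssim\sum_l\|h_l\|_{H^{b_0}}^2 .
$$
Remove the absolute values in $\Lambda_E$ by inserting unimodular constants. For fixed $n_i=m$, apply Cauchy–Schwarz in time and group the terms according to $E(m,l)$. The algebra property gives $\|h_l\|_{H^{b_0}}\lesssim\sum_{E(m,l)}X$.

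(b) The integral vanishes if all four factors have frequencies at most $c_0\delta L$. Split $v^j=Q^Sv^j+(1-Q^S)v^j$ for $j\geq1$, and apply (a) to the surviving terms.

(c) Let $h=(1-Q^S)\mathbf 1_J$. Then $\|h\|_\infty\lesssim1$ and $\|\mathbf 1_J-h\|_{L^1}\lesssim(\delta L)^{-1}$. The part $\mathbf 1_J-h$ gives the last term. For the part $h$, argue as in (b) with all four factors, and absorb $h$ into the factor measured in $L^2$.

(d) If $\delta L\le1$, use (a) with $i=0$. Otherwise apply (a) with $i=0$ to $Q_{>c_0M}v^0$, and apply (b) to $Q_{\le c_0M}v^0$. ∎

## 3. The local flow and white noise

In Sections 3–5 we assume $\kappa\notin\mathbb Z$. The sum in (1.2) then runs exactly over $\mathbf n\in\Gamma$ with $n_0=n$.

**Lemma 3.1.** There are absolute constants $\frac12<b<b'<1$ and $\gamma>0$ such that, for every $E\subset S$,
$$
\|\mathcal N_E(v^1,v^2,v^3)\|_{\ell^\infty H^{b'-1}}\lesssim C^{-30\gamma}\prod_j\|v^j\|_{\ell^\infty H^b}.
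$$

*Proof.* Restrict $E$ to one value of $n_0$, and apply Lemma 2.2(d) with all $X_j=\ell^\infty$. Put $\theta=1/54$. By (2.2) and Lemma 2.1(c), we may take $\Theta_0\lesssim L^{1/2}C^{-1/18}\le L^{1/2-\theta}$. For $i\ge1$, Lemma 2.1(a) gives $D\lesssim1$, because $n_0$ is fixed. Thus (2.1) gives $\Theta\lesssim B^{1/2}(AB)^{1/2}\le L^{1/2}$.

Take $M=L^{1-\theta}$ and $b'=\frac12+\frac\theta4$. The first term in Lemma 2.2(d) is $O(L^{-\theta/4})$. The second is bounded by a constant times $L$ to the power
$$
\tfrac12-b+(1-\theta)(b_0+b'-1).
$$
This exponent tends to $-\theta^2/4$ as $b\uparrow b'$ and $b_0\downarrow\frac12$. Choose $b$ and $b_0$ so that it is negative. ∎

For $N\le\infty$, let $\mathcal N^N=\sum_S\mathcal N_{S\cap[-N,N]^4}$, and write $\mathcal N^N(v)=\mathcal N^N(v,v,v)$. With $v_n=e^{it\omega(n)}u_n$, consider
$$
i\dot v_n=\mathcal N^N(v)_n-|v_n|^2v_n. \tag{3.1}
$$
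For $N=\infty$ this is (1.2). For finite $N$, the modes $|n|\le N$ solve the Galerkin system, which is Hamiltonian and conserves $\sum_{|n|\le N}|u_n|^2$. Every other mode rotates at a speed depending only on its modulus. This defines a global flow $u^N(t)=\Phi_t^N\phi$.

Let $\mathcal E^N_t$ be defined as $\mathcal E_t$, with $\Phi_t^N$ in place of $\Phi_t$. Liouville's theorem, together with mass conservation when $\alpha=0$, gives
$$
\int F(\Phi^N_t\phi)\,e^{-\mathcal E^N_t(\phi)}\,d\mu_\alpha=\int F\,d\mu_\alpha\qquad(F\ge0\text{ Borel}). \tag{3.2}
$$

Write $v_n=e^{i\vartheta_n}w_n$, where $\vartheta_n(t)=\int_0^t|w_n|^2$. Then (3.1) becomes
$$
i\dot w_n=F_N(w)_n:=e^{-i\vartheta_n}\mathcal N^N(e^{i\vartheta}w)_n .
$$
A *solution* of (1.2) is a function $u$ whose $w$ agrees near each time with an element of $\ell^\infty_{-\gamma}H^b$, and solves this equation with $N=\infty$. The estimates below show that the series defining $F_\infty(w)_n$ converges in $H^{b'-1}$. Changing the initial time only translates $w$ and multiplies each $w_n$ by a unimodular constant, so the class does not depend on it.

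**Proposition 3.2.** Let $s\ge-2\gamma$, $R\ge1$ and $\|\phi\|_{\ell^\infty_s}\le R$. For $\tau\le\tau(R):=c_sR^{-12/(b'-b)}$ and every $N\le\infty$, the equation
$$
w=\chi(t)\phi-i\chi(t/\tau)\int_0^tF_N(w) \tag{3.3}
$$
has a unique solution in a ball of radius $O(R)$ in $\ell^\infty_sH^b$. For $|t|\le\tau$,
$$
\big||u^N_n(t)|-|\phi_n|\big|\le\langle n\rangle^{-s-\gamma}. \tag{3.4}
$$
If $w$ and $w'$ correspond to $(\phi,N)$ and $(\phi',\infty)$, with both data of norm at most $R$, then
$$
\|w-w'\|_{\ell^\infty_sH^b}\lesssim\|\phi-\phi'\|_{\ell^\infty_s}+N^{-\gamma}. \tag{3.5}
$$

*Proof.* Multiplication by a $W^{1,\infty}$ function is bounded on $H^r$ for $|r|\le1$. Also
$$
\|e^{i\vartheta_n}\|_{W^{1,\infty}}\lesssim1+\|w_n\|_{H^b}^2,
$$
$$
\|e^{i\vartheta_n}-e^{i\vartheta_n'}\|_{W^{1,\infty}}\lesssim(1+\|w_n\|_{H^b}+\|w_n'\|_{H^b})^3\|w_n-w_n'\|_{H^b}.
$$
Apply Lemma 3.1 to each block. The resulting bound for $F_N$ has degree at most $11$ in the norms of the modes. The bound for a difference has degree at most $13$.

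If $s<0$, the weights cost at most $O(C^{26\gamma})$, since all frequencies are $O(C)$. If $s\ge0$, move the output weight $\langle n_0\rangle^s$ to an input with $|n_j|\ge|n_0|/3$. Only blocks with $C\gtrsim N$ contribute to $F_N-F_\infty$. Summing over blocks, we obtain on the ball
$$
\|F_N(w)\|_{\ell^\infty_{s+\gamma}H^{b'-1}}+N^\gamma\|F_N(w)-F_\infty(w)\|_{\ell^\infty_sH^{b'-1}}\lesssim R^{11},
$$
$$
\|F_N(w)-F_N(w')\|_{\ell^\infty_sH^{b'-1}}\lesssim R^{12}\|w-w'\|_{\ell^\infty_sH^b},
$$
where the term containing $N^\gamma$ is omitted for $N=\infty$. All the assertions follow from (1.4) and the contraction principle. ∎

On sufficiently short intervals, the same difference estimate gives uniqueness in the whole solution class. We obtain a maximal solution on an open interval $I(\phi)$. Its $\ell^\infty_{-\gamma}$ norm is unbounded near any finite endpoint.

**Proposition 3.3.** Let $\phi\in\ell^\infty_s$ with $s\ge-\gamma$, and let $J\ni0$ be a compact interval. Then $J\subset I(\phi)$ if and only if
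$$
\liminf_{N\to\infty}\ \sup_J\|u^N\|_{\ell^\infty_{-\gamma}}<\infty. \tag{3.6}
$$
In that case $u$ and the $u^N$, for large $N$, are uniformly bounded in $\ell_s^\infty$ on $J$. Moreover $u_n^N\to u_n$ uniformly on $J$ for each $n$.

*Proof.* Let $J\subset I(\phi)$. If $u$ is bounded on $J$ in $\ell^\infty_{s'}$, then finitely many applications of (3.4) bound it in $\ell^\infty_{\min(s,s'+\gamma)}$. Starting from $s'=-\gamma$, we find $R$ with $\sup_J\|u\|_{\ell^\infty_s}\le R-1$.

Divide $J$ into steps on which Proposition 3.2 applies, with this $R$, for both $s$ and $-2\gamma$. Suppose that at the start of a step $u^N\to u$ coordinatewise, and $\|u^N\|_{\ell^\infty_s}\le R$ for large $N$. Then $u^N\to u$ in $\ell^\infty_{-2\gamma}$ at that time. By (3.5), each coordinate converges uniformly on the step. During the first $k$ steps, (3.4) also gives
$$
\langle n\rangle^s\big||u_n^N|-|u_n|\big|\le2k\langle n\rangle^{-\gamma}.
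$$
This is at most $1$ for all but finitely many $n$, and the remaining coordinates converge. Hence the bound $R$ persists for large $N$, and the induction continues.

Conversely, (3.6) and the convergence just proved bound $u$ on $J\cap I(\phi)$. Therefore $J\subset I(\phi)$. ∎

In particular, $\mathcal D_t$ and $\Phi_t$ are Borel for the product topology. This proves Theorem 1 except for global existence.

**Global existence for white noise.** For $R\ge1$,
$$
\mu_0(\|\phi\|_{\ell^\infty_{-\gamma}}>R)\le\sum_ne^{-R^2\langle n\rangle^{2\gamma}}\lesssim e^{-R^2}.
$$
By (3.2), $\mu_0$ is invariant under $\Phi^N_t$. Apply the tail bound at the multiples of $\tau(R)$, and use (3.4) between them. Uniformly in $N$,
$$
\mu_0\Big(\sup_{|t|\le T}\|u^N(t)\|_{\ell^\infty_{-\gamma}}>R+1\Big)\lesssim\Big(1+\frac T{\tau(R)}\Big)e^{-R^2}.
$$
The suprema therefore have bounded expectations. By Fatou's lemma, (3.6) holds almost surely on $[-T,T]$ for every integer $T$. Thus $I(\phi)=\mathbb R$ for $\mu_0$-a.e. $\phi$.

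## 4. The density formula

**Proposition 4.1.** Let $\sigma>0$, $\nu=\min(\sigma,\frac14)$ and $\|\phi\|_{\ell^\infty_\sigma}\le R$. There is $\tau>0$, depending only on $\beta,\sigma,R$, such that for all finite $N$ and $|t|\le\tau$,
$$
\sum_n\langle n\rangle^{2\sigma+\nu/4}\big||u^N_n(t)|^2-|\phi_n|^2\big|\lesssim_R1 .
$$

*Proof.* **Step 1: two block estimates.** We claim that
$$
G^i_S\lesssim L^{1/2}C^{-2\sigma-\nu/3}\|x^i\|_{\ell^2_\sigma}\prod_{j\ne i}\|x^j\|_{\ell^\infty_\sigma}\qquad(0\le i\le3), \tag{4.1}
$$
$$
G^i_S\lesssim L^{1/2}C^{-\nu}\|x^0\|_{\ell^2_{-\sigma}}\|x^i\|_{\ell^2_\sigma}\prod_{j\ne0,i}\|x^j\|_{\ell^\infty_\sigma}\qquad(1\le i\le3). \tag{4.2}
$$
In both proofs we normalize the norms to be $1$, and move the weight of $x^i$ into $X$.

For (4.1), split $S$ into $O(\log 2C)$ sets $E$. On each, fix an index $k\ne i$ minimizing $|n_k|$ among the indices other than $i$, and fix the size $U$ of $n_k$. Two of the frequencies other than $n_k$ have $\langle n_j\rangle\sim C$. Hence
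$$
\prod_{j=0}^3\langle n_j\rangle^{-\sigma}\lesssim C^{-2\sigma}U^{-\nu}\quad\text{on }E. \tag{4.3}
$$
We have $\#E\lesssim UAB$, and $D\lesssim U$ by Lemma 2.1(a). Thus $P\lesssim LU^2/C$. Combining this with Lemma 2.1(b),
$$
P\lesssim L^{1+\varepsilon}\min(1,U^2/C)\le L^{1+\varepsilon}(U^2/C)^\nu .
$$
Now (2.2) gives $G_E^i\lesssim L^{(1+\varepsilon)/2}C^{-2\sigma-\nu/2}$, and (4.1) follows.

For (4.2), write $x^0_n=\langle n\rangle^\sigma a_n$ with $\|a\|_{\ell^2}=1$. Since some input frequency has $|n_j|\ge|n_0|/3$,
$$
\langle n_0\rangle^\sigma\prod_{j\ge1}\langle n_j\rangle^{-\sigma}\lesssim\sum_{j\ge1}\langle n_j\rangle^{-\nu}.
$$
Fix $n_0$. The sum of $\langle n_j\rangle^{-2\nu}$ over $S$ is $O(A^{1-2\nu}B)$ if $j$ is the partner of $0$, and $O(AB^{1-2\nu})$ otherwise. By (2.1) with $D\lesssim A$,
$$
(G^i_S)^2\lesssim A^{2-2\nu}B\le LC^{-2\nu}.
$$

**Step 2: a square-summable remainder.** Write the solution of (3.3) as $w=\chi\phi+z$, and put $v=e^{i\vartheta}w$ on $\mathbb R$. Uniformly in small $\tau$, we have
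$$
\|v\|_{\ell^\infty_\sigma H^b}+\|e^{i\vartheta}\chi\phi\|_{\ell^\infty_\sigma H^1}\lesssim_R1 .
$$
Choose $\frac12<b_1<b_2\le\min(b,\frac12+\frac\nu{20})$, and let $Z=\|z\|_{\ell^2_\sigma H^{b_1}}$. This is finite, because $z_n=0$ for $|n|>N$. For every block,
$$
\|\mathbf 1_{|n|\lesssim C}\,Q^Sv\|_{\ell^2_\sigma L^2}\lesssim_RC^{1/2}L^{-1}+ZL^{-1/2}\le(1+Z)L^{-1/2}. \tag{4.4}
$$

Test the part of $\mathcal N^N(v)$ belonging to $S$ against $g$ of norm $1$ in $\ell^2_{-\sigma}H^{1-b_2}$. We use Lemma 2.2 with $b_0=b_1$.

For $Q^Sg$, apply part (a) and (4.1) with $i=0$. Changing the weight of $g$ from $-\sigma$ to $\sigma$ costs $O(C^{2\sigma})$, so the contribution is $O_R(L^{b_2-1/2}C^{-\nu/3})$.

For $(1-Q^S)g$, apply part (b), (4.2) and (4.4). The contribution is $O_R\big(L^{b_1+b_2-1}C^{-\nu}(1+Z)\big)$.

Both contributions are $O_R(C^{-\nu/6}(1+Z))$, which is summable over blocks. By (1.4),
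$$
Z\lesssim_R\tau^{b_2-b_1}(1+Z).
$$
Hence $Z\le1$ for small $\tau$, uniformly in $N$.

**Step 3: conclusion.** We have
$$
|u_n^N(t)|^2-|\phi_n|^2=2\operatorname{Im}\int_0^t\bar v_n\,\mathcal N^N(v)_n .
$$
By (4.3) and $\#E\lesssim UAB$, we have $\sum_{\mathbf n\in S}\prod_j\langle n_j\rangle^{-\sigma}\lesssim LC^{-2\sigma-\nu}$. Lemma 2.2(c), (4.1) and (4.4) therefore give $\Lambda^J_S(v,v,v,v)\lesssim_RC^{-2\sigma-\nu/3}$ for any interval $J$. Multiply by $C^{2\sigma+\nu/4}$ and sum over blocks. ∎

**Proof of (1.3).** If $\alpha>0$, choose $0<\sigma<\alpha$ with $2\alpha<2\sigma+\nu/4$. We work in $\ell^\infty_\sigma$, which has full measure and is preserved by the flow.

Let $\phi\in\mathcal D_t$. By Proposition 3.3, we can iterate Proposition 4.1 up to time $t$, uniformly for large $N$. Thus the series $\mathcal E^N_t(\phi)$ have uniformly small tails in absolute value. Coordinatewise convergence shows that $\mathcal E_t(\phi)$ converges absolutely and that $\mathcal E_t^N(\phi)\to\mathcal E_t(\phi)$. For $\alpha=0$, both quantities are zero.

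Apply Fatou's lemma to (3.2). For every bounded $F\ge0$ that is continuous in the product topology,
$$
\int_{\mathcal D_t}(F\circ\Phi_t)\,e^{-\mathcal E_t}d\mu_\alpha\le\int F\,d\mu_\alpha .
$$
This inequality between finite measures on a metric space extends to all Borel $F\ge0$. Replacing $F$ by $F\mathbf 1_{\mathcal D_{-t}}$ gives
$$
\int_{\mathcal D_t}(F\circ\Phi_t)\,e^{-\mathcal E_t}d\mu_\alpha\le\int_{\mathcal D_{-t}}F\,d\mu_\alpha. \tag{4.5}
$$
Now apply (4.5) at time $-t$ to the function $(F\circ\Phi_t)e^{-\mathcal E_t}$. Since $\mathcal E_t\circ\Phi_{-t}=-\mathcal E_{-t}$, this gives the reverse inequality. So (4.5) is an equality. Replacing $F$ by $Fe^{-\mathcal E_{-t}}$ yields (1.3). ∎

## 5. Global bounds above $1/10$

**Proposition 5.1.** Let $\frac1{10}<\sigma<\frac14$, $T\ge1$ and $\|\phi\|_{\ell^\infty_\sigma}\le R$. Then
$$
\sup_{N<\infty}\ \sup_{|t|\le T}\|u^N(t)\|_{\ell^\infty_\sigma}\lesssim_{R,T}1 .
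$$

Together with Proposition 3.3 and (1.3), this completes the proofs of Theorems 1 and 2.

*Proof.* Define $\epsilon>0$ by $1-2\sigma=\frac45-\epsilon$. For a large integer $K$, set
$$
\lambda=K^{2/5},\qquad\delta=\lambda^{-3},\qquad I_j=[jK,(j+1)K),\qquad\rho_j=K^{1/2-\sigma}\langle j\rangle^{-\sigma},
$$
$$
\|x\|_Y=\sup_j\rho_j^{-1}\|x\|_{\ell^2(I_j)} .
$$
All constants below are independent of $K$ and $N$. We have
$$
\|x\|_Y\lesssim\|x\|_{\ell^\infty_\sigma}\lesssim K^{1/2}\|x\|_Y .
$$
Write $\bar U=\max(U,K)$. Since $4\sigma<1$, sums over the windows $I_k$ within distance $O(\bar U)$ of $\pm I_j$ satisfy
$$
\sum\rho_k^2\lesssim\min\Big(\bar U^{1-2\sigma},\frac{\bar U}K\rho_j^2\Big),\qquad\sum\rho_k^4\lesssim K\bar U^{1-4\sigma}. \tag{5.1}
$$
After rescaling time by $\delta$, equation (3.1) becomes $i\dot v_n=\delta(\mathcal N^N(v)_n-|v_n|^2v_n)$, with phases $e^{it\delta\Omega}$. We treat positive times; negative times are identical.

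**Step 1: a block estimate.** Let $E\subset S\cap\{n_0\in I_j\}$, and put $\Pi=\rho_j\|x^0\|_{\ell^2(I_j)}\prod_{k=1}^3\|x^k\|_Y$. We claim that
$$
\sum_E\prod_kx^k_{n_k}\lesssim A\bar B^{1-2\sigma}\,\Pi, \tag{5.2}
$$
$$
G_E^i\lesssim\Theta\,\Pi\quad(0\le i\le3),\qquad\Theta:=\min\big(A,(A+\lambda^2)^{1/2}\big)\bar B^{1-2\sigma}. \tag{5.3}
$$
Normalize the four norms to be $1$. Let $p$ be the partner of $0$, and let $q,r$ be the other indices. Then $n_p$ lies within $O(A)$ of $\pm I_j$, and $n_q,n_r$ lie within $O(B)$ of $\pm I_j$.

For (5.2), fix one of the $O(A)$ values of $y_0+y_p=-(y_q+y_r)$, and apply Cauchy–Schwarz to each pair. The pair $(q,r)$ contributes $O(\bar B^{1-2\sigma})$. The pair $(0,p)$ contributes the norm of $x^p$ on a translate of $\pm I_j$. By (5.1), these norms sum to $O(A\rho_j)$.

This also gives the first bound in (5.3). For the second we use (2.1).

Let $i=0$. The windows of $n_p$ and $n_q$ determine that of $n_r$ up to $O(1)$ choices. Hence (5.1) and Cauchy–Schwarz give
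$$
\|X\|_{\ell^2(E)}^2\lesssim\frac{\bar A}K\rho_j^2\cdot K\bar B^{1-4\sigma}\le\rho_j^2\bar B^{2-4\sigma},
$$
while $D\lesssim A+\lambda^2$.

Let $i\ge1$. Summing each variable separately gives
$$
\|x^i\|^2_{\ell^2(n_i(E))}\|X\|^2_{\ell^2(E)}\lesssim\frac{\bar A}K\rho_j^2\bar B^{2-4\sigma}.
$$
Since $n_0$ is confined to $I_j$, Lemma 2.1(a) gives $D\lesssim\min(A,K)+\lambda^2$. As $\lambda^2\le K$, we have $D\bar A/K\lesssim A+\lambda^2$. This proves (5.3).

Put $e(M)=1+(\delta M)^{1/2}$. We will use three consequences of the definition of $\Theta$:
$$
\Theta\le A\bar B^{4/5-\epsilon},\qquad\Theta\lesssim A^{1/2}\bar B^{1-\epsilon},\qquad\delta\Theta\lesssim\bar B^{-\epsilon}e(\delta AB^2). \tag{5.4}
$$
The first is immediate. The second follows from $\min(A^2,A+\lambda^2)\le2A\lambda$ and $\lambda^{1/2}\le\bar B^{1/5}$. The third follows from the second if $B\ge K$. If $B\le K$, it follows from
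$$
\Theta^2\le K^{-2\epsilon}(A\lambda^4+\lambda^6)\lesssim K^{-2\epsilon}(A^3+\lambda^6).
$$

Since $C\sim B+|n_0|$, only $O(\log^2\bar B)$ blocks with a given $B$ meet $\{n_0\in I_j\}$. Summing over the blocks that meet this set, we have
$$
\sum_S\bar B^{-a}\lesssim_aK^{-a/2}\qquad(a>0). \tag{5.5}
$$

**Step 2: unit time intervals.** Let $d=\frac12+\frac\epsilon6$. Apply Lemma 2.2(d) with $b_0=b=b'=d$ and $M=L_*$. Put $L_1=\max(1,\delta AB^2)$, so that $L_1\le\min(L_*,\bar B^3)$. By (5.4),
$$
\delta\Theta L_*^{d-1}\lesssim\bar B^{-\epsilon}L_1^{d-1/2}\le\bar B^{-\epsilon/2}.
$$
By (5.5), it follows that
$$
\delta\|\mathcal N^N(v^1,v^2,v^3)\|_{YH^{d-1}}\lesssim K^{-\epsilon/4}\prod_k\|v^k\|_{YH^d}.
$$
The diagonal trilinear term $\delta v^1_n\bar v^2_nv^3_n$ is bounded on $YH^d$ with constant $O(\delta\rho_0^2)=O(K^{-2/5})$.

Suppose that $\|v(k)\|_Y\le R_1$ at an integer time $k$, and that $K$ is large in terms of $R_1$. By (1.4) and contraction, $v$ agrees on $[k-1,k+1]$ with some $\tilde v$ satisfying $\|\tilde v\|_{YH^d}\lesssim R_1$. Translating time only multiplies the summands of $\mathcal N^N$ by unimodular constants, so the estimate is uniform in $k$.

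**Step 3: high time frequencies.** Fix a real $\zeta\in C_c^\infty(-1,1)$ with $\sum_k\zeta(t-k)^4=1$. In the situation of Step 2, put $V=V^k=\zeta(t-k)v$. We claim that
$$
\|Q_{>M}V\|_{YL^2}\lesssim_{R_1}e(M)/M\qquad(M>0). \tag{5.6}
$$
This is trivial for $M\lesssim1$. By dyadic summation, it suffices to show that $\|Q_{\le M}\dot V\|_{YL^2}\lesssim_{R_1}e(M)$ for $M\ge1$. We have
$$
\dot V_n=\zeta'(t-k)\tilde v_n+i\delta|\tilde v_n|^2V_n-i\delta\mathcal N^N(V,\tilde v,\tilde v)_n .
$$
The first two terms are bounded in $YL^2$. Test the third against a unit vector of $\ell^2(I_j)L^2$ with time frequencies at most $M$.

If $c_0\delta L\le M$, Lemma 2.2(a) and (5.4) bound the contribution of $S$ by $O_{R_1}(\rho_j\bar B^{-\epsilon}e(M))$. Otherwise Lemma 2.2(b) bounds it by a constant times
$$
\rho_j\bar B^{-\epsilon}e(\delta L)\Big(\frac M{\delta L}\Big)^d\le\rho_j\bar B^{-\epsilon}e(M).
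$$
Summing with (5.5) proves (5.6).

**Step 4: the flux through a window.** Let $\chi_j(n)=\chi(n/K-j)$ and $m_j(t)=\sum_n\chi_j(n)|v_n(t)|^2$. Then $\|v\|^2_{\ell^2(I_j)}\le m_j$. Also $m_j(0)\le R_0^2\rho_j^2$, with $R_0=O(R)$.

We prove by induction that $\|v(k)\|_Y\le R_0+1$ for all integers $0\le k\le2T/\delta$. Suppose this holds for $k<k_*$. Step 2 gives $\|v(k_*)\|_Y\lesssim R_0+1$. So Steps 2 and 3 apply at every integer $0\le k\le k_*$, with a fixed $R_1=O(R_0+1)$.

Symmetrization gives
$$
\dot m_j=\frac\delta2\operatorname{Im}\sum_{\Gamma\cap[-N,N]^4}\Psi(\mathbf n)\,e^{it\delta\Omega}\bar v_{n_0}v_{n_1}\bar v_{n_2}v_{n_3},\qquad\Psi=\sum_i(-1)^i\chi_j(n_i).
$$
The symbol $\Psi$ is a second difference of $\chi_j$ with steps $\xi_1$ and $\xi_3$. Hence, on a block,
$$
|\Psi|\lesssim\min(1,|\xi_1|/K)\min(1,|\xi_3|/K)\le\frac{BC}{\bar B\bar C}=\frac L{A\bar B\bar C}. \tag{5.7}
$$

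Integrate over $[0,k_*]$, insert $\sum_{k=0}^{k_*}\zeta(t-k)^4=1$, and take the absolute value of each time integral. The symbol vanishes unless some frequency lies in $\operatorname{supp}\chi_j$. By symmetry we may assume this frequency is $n_0$. It then lies in one of five windows, whose weights are comparable to $\rho_j$.

Apply Lemma 2.2(c) to each $V^k$. The last term there occurs only for $k=0$ and $k=k_*$, because the other integrals extend to $\mathbb R$. By (5.2) and (5.7), these two terms contribute $O_{R_1}(\bar B^{-\epsilon}\rho_j^2)$ per block.

There are $O(T/\delta)$ values of $k$. By (5.3), (5.6) and (5.7), the remaining contribution of a block is at most a constant times
$$
\frac T\delta\cdot\frac{\delta L}{A\bar B\bar C}\cdot\Theta\,\frac{e(\delta L)}{\delta L}\,\rho_j^2
=T\,\frac{\Theta\,(K^{6/5}+L^{1/2})}{A\bar B\bar C}\,\rho_j^2\lesssim T\bar B^{-\epsilon}\rho_j^2 .
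$$
In the last inequality we used the first bound of (5.4) for the term $K^{6/5}$, and the second for $L^{1/2}$. Summing with (5.5),
$$
m_j(k_*)\le\big(R_0^2+O_{R_1}(TK^{-\epsilon/2})\big)\rho_j^2 .
$$
For $K$ large in terms of $R$ and $T$, this closes the induction. Step 2 covers the intermediate times. Hence $\|u^N(t)\|_{\ell^\infty_\sigma}\lesssim K^{1/2}(R_0+1)$ for $|t|\le T$. ∎

## 6. The resonant case: proof of Theorem 3

Let $\kappa\in\mathbb Z$, and let $u$ solve (1.1) with data $\phi\in\ell^2$. Put
$$
v_n=e^{it\omega(n)+2it\|\phi\|_{\ell^2}^2}u_n .
$$
The terms with $n_1+n_3=\kappa$ now have $\Omega=0$. Separating them gives
$$
i\dot v_n=q(t)\,\bar v_{\kappa-n}+\mathcal N(v)_n+\mathcal R_n, \tag{6.1}
$$
where $\mathcal N=\sum_S\mathcal N_S$ and
$$
q=\sum_kv_kv_{\kappa-k},\qquad\mathcal R_n=-|v_n|^2v_n-\bar v_{\kappa-n}\sum_{k\in\{n,\kappa-n\}}v_kv_{\kappa-k}.
$$

**Step 1: smoothing and analyticity.** By (2.1), $G^i_S\lesssim A^{1/2}\prod_j\|x^j\|_{\ell^2}$. Apply Lemma 2.2(d) with $b_0=b=\frac35$, $b'=\frac23$ and $M=L$. The resulting constant is $O(A^{1/2}L^{-1/3})=O(C^{-1/3})$. Moving the weight $\langle n_0\rangle^s$ to the largest input, we obtain, for $s\ge0$,
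$$
\|\mathcal N(v)\|_{\ell^2_{s+1/4}H^{-1/3}}\lesssim\|v\|_{\ell^2_sH^{3/5}}\|v\|^2_{\ell^2H^{3/5}}, \tag{6.2}
$$
together with its trilinear version. The other two terms in (6.1) are bounded in $\ell^2_sH^{3/5}$ by the same right-hand side.

Contraction and mass conservation therefore recover the global $L^2$ flow of [MT1]. They also show that $v\in\ell^2_sH^{3/5}$ locally in time whenever $\phi\in\ell^2_s$. The contraction map is a continuous real polynomial. By the analytic implicit function theorem and iteration, $\phi\mapsto v$ is real analytic from $\ell^2$ to $C([-T,T];\ell^2)$.

Choose $0<s<\alpha-\frac12$ so that
$$
s':=s+\min(\tfrac14,2s)>\alpha-\tfrac12 .
$$
Almost surely $\phi\in\ell^2_s$. We have $\|\mathcal R\|_{\ell^2_{3s}}\lesssim\|v\|_{\ell^2_s}^3$. Together with (6.2) and (1.4), this gives
$$
Z(t):=\int_0^t(\mathcal N(v)+\mathcal R)\in C(\mathbb R;\ell^2_{s'}).
$$

**Step 2: the high-frequency dynamics.** Define scalar functions $a(t)$ and $r(t)=r(t,\phi)$ by
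$$
i\dot a=q\bar r,\qquad i\dot r=q\bar a,\qquad a(0)=1,\quad r(0)=0 .
$$
Differentiation shows that $|a|^2-|r|^2=1$. Write
$$
v_n(t)=a(t)\phi_n+r(t)\bar\phi_{\kappa-n}+z_n(t).
$$
By (6.1), $z_n(t)=-i\int_0^tq\,\bar z_{\kappa-n}-iZ_n(t)$. Gronwall's inequality, applied to each pair $\{n,\kappa-n\}$, shows that $z(t)\in\ell^2_{s'}$. Since $s'>\alpha-\frac12$,
$$
\frac1N\sum_{n=1}^N\langle n\rangle^{2\alpha}|z_n(t)|^2\longrightarrow0 .
$$

By the strong law of large numbers, the averages over $1\le n\le N$ of $|g_n|^2$, $|g_{\kappa-n}|^2$ and $g_ng_{\kappa-n}$ tend to $1$, $1$ and $0$. Also $\langle n\rangle/\langle\kappa-n\rangle\to1$. The random numbers $a(t)$ and $r(t)$ do not depend on $n$. Hence, almost surely,
$$
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\langle n\rangle^{2\alpha}|u_n(t)|^2=|a(t)|^2+|r(t)|^2=1+2|r(t,\phi)|^2 . \tag{6.3}
$$
For a sample of $\mu_\alpha$, the same limit equals $1$. It remains to prove that $r(t,\phi)\ne0$ almost surely for each fixed $t\ne0$.

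**Step 3: nonvanishing.** The function $f(\phi)=|r(t,\phi)|^2$ is real analytic on $\ell^2$. Indeed, $q$ depends analytically on $\phi$, and $(a,r)$ is given by an everywhere convergent Picard series in $q$. For small real $\varepsilon$,
$$
r(t,\varepsilon\phi)=-it\varepsilon^2\sum_k\phi_k\phi_{\kappa-k}+O(\varepsilon^4).
$$
So $f$ is not identically zero.

At each zero of $f$, some partial derivative of finite order in the real coordinates $\operatorname{Re}\phi_n,\operatorname{Im}\phi_n$ is nonzero. Otherwise, by density of finitely supported sequences, the Taylor series would vanish, and $f$ would vanish identically. Choosing a nonzero derivative of minimal order, we see that $\{f=0\}$ is covered by countably many sets
$$
\{h=0,\ \partial_xh\ne0\},
$$
where $h$ is $f$ or one of its partial derivatives, and $x$ is a real coordinate.

Such a set meets every line in the $x$ direction in a countable set. By Fubini's theorem it is $\mu_\alpha$-null. Thus the limit in (6.3) is almost surely greater than $1$, and the two measures are mutually singular. ∎
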